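\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ob}[thm]{Observation}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}\ }

\title{A short proof of the bounds on the saturation number of $C_6$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}\maketitle

\begin{abstract}
The saturation number $sat(n,C_k)$ is the least size of an $n$-vertex graph that has no $k$-cycle but acquires one whenever a missing edge is added. Lan, Shi, Wang and Zhang proved that $4n/3-2\le sat(n,C_6)\le(4n+1)/3$ for all $n\ge9$. Their lower bound rests on a twelve-step discharging procedure and a long case analysis. We give a short, self-contained proof of the same bounds by studying the maximal vertex sets that already satisfy the desired inequality.

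\medskip
\noindent\textbf{Keywords:} saturation number; cycles; potential method
\end{abstract}

\section{Introduction}

Graphs are finite and simple. We write $|G|$, $e(G)$ and $\delta(G)$ for the order, size and minimum degree of $G$. For disjoint vertex sets $A$ and $B$, let $e(A)$ count the edges inside $A$ and $e(A,B)$ the edges between $A$ and $B$. The set of vertices at distance at most $i$ from $v$ is $N_i[v]$, and $N[v]=N_1[v]$. A \emph{leaf} is a vertex of degree one. A $k$-path or $k$-cycle has $k$ edges, and a cycle is \emph{short} if it has three or four edges. A \emph{trail} is a walk, possibly closed, that repeats no edge.

A graph is \emph{$F$-saturated} if it contains no copy of $F$ but adding any missing edge creates one. The least size of such a graph on $n$ vertices is $sat(n,F)$. Thus a $C_6$-free graph is $C_6$-saturated exactly when every two nonadjacent vertices are joined by a $5$-path. The subject began with Erd\H{o}s, Hajnal and Moon~\cite{EHM}, who settled the case of complete graphs. For the shortest cycles the answer is known exactly.

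\begin{thm}\leavevmode
\begin{enumerate}[(a)]
\item {\rm\cite{EHM}} $sat(n,C_3)=n-1$ for $n\ge3$.
\item {\rm\cite{O,T}} $sat(n,C_4)=\lfloor(3n-5)/2\rfloor$ for $n\ge5$.
\item {\rm\cite{C}} $sat(n,C_5)=\lceil10(n-1)/7\rceil$ for $n\ge21$.
\end{enumerate}
\end{thm}

General estimates for longer cycles are due to Barefoot et al.~\cite{B} and to F\"uredi and Kim~\cite{FK}. Zhang, Luo and Shigeno~\cite{ZLS} showed that $\lceil7n/6\rceil-2\le sat(n,C_6)\le\lfloor(3n-3)/2\rfloor$ for $n\ge9$. Lan, Shi, Wang and Zhang then determined $sat(n,C_6)$ up to a small additive constant.

\begin{thm}[\cite{LSWZ}]\label{bound}
Let $n\ge9$, and let $\varepsilon\in\{0,1,2\}$ be the residue of $n$ modulo $3$. Then
\begin{enumerate}[(a)]
\item $sat(n,C_6)\le\frac{4n}{3}+\frac{\varepsilon^2}{2}-\frac{5\varepsilon}{6}$;
\item $sat(n,C_6)\ge\frac{4n}{3}-2$.
\end{enumerate}
\end{thm}

Mohammadian, Poursoltani and Tayfeh-Rezaie~\cite{MPT}, who treat long even cycles, report in their closing remarks that their method gives a short proof of the weaker statement $sat(n,C_6)=4n/3+O(1)$.

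This paper gives a short proof of Theorem~\ref{bound} itself. The construction for (a) is that of~\cite{LSWZ}. What is new is the proof of (b). In a counterexample, we take a maximal vertex set that satisfies the desired inequality. Any dense configuration next to this set could be added to it, so such configurations need no analysis. We choose the set so that every vertex is within distance three of it, and then choose it again to lower this distance to two. Only paths of vertices of degree two then remain outside, and three such paths force a $6$-cycle.

Several ingredients have precedents. The reduction in Section~3 and the use of distance levels come from~\cite{LSWZ}. Facts about leaves of the kind in Observation~\ref{basic} appear in~\cite{B,FK}, and~\cite{FK} also grows a dense subgraph by adding short paths. For $\{C_4,C_5,C_6\}$-saturated graphs, Liu, Wang and Gong~\cite{LWG} likewise build a dense set containing all leaves and a ball of radius three. Our function $\psi$ is a potential in the style of Kostochka and Yancey~\cite{KY}. Contracting dense pieces is a familiar device from spanning tree packing, and Lemma~\ref{light} is a routine discharging argument.

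Section~2 proves Theorem~\ref{bound}(a), and Section~3 reduces Theorem~\ref{bound}(b) to Theorem~\ref{main}. Section~4 deduces the latter from Theorems~\ref{parts}, \ref{centre} and~\ref{thread}. These are proved in Sections~6--8, after the lemmas of Section~5.

\section{Proof of Theorem~\ref{bound}(a)}

Write $n=3t+\varepsilon$ with $t\ge3$. Start with the \emph{core}, which has vertices $p,q,s,u,v,w$ and edges
\[pq,\ ps,\ pw,\ sw,\ qu,\ qv,\ uw,\ vw.\]
Add $t-2$ internally disjoint paths $pa_ib_ic_iq$, and a clique $Z$ of $\varepsilon$ new vertices, all joined to $v$. The resulting graph has $n$ vertices and $4t+\binom{\varepsilon+1}{2}=\frac{4n}{3}+\frac{\varepsilon^2}{2}-\frac{5\varepsilon}{6}$ edges.

No $6$-cycle meets $Z$. None uses an added path, since $p$ and $q$ have no common neighbour. None spans the core, since $u$ and $v$ have the same two neighbours there. So the graph is $C_6$-free.

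The seven nonadjacent pairs of the core are joined by the $5$-paths
\[pa_1b_1c_1qu,\ \ pa_1b_1c_1qv,\ \ qc_1b_1a_1pw,\ \ qc_1b_1a_1ps,\ \ spwvqu,\ \ spwuqv,\ \ uqpswv.\]
For a vertex $z\in Z$ and the core, use $zvquwp$, $zvwspq$, $zvquws$, $zvqpsw$ and $zvqpwu$. For pairs on the added paths, use (with $i\ne j$)
\[a_ib_ic_iqpa_j,\ \ a_ib_ic_iqc_jb_j,\ \ b_ia_ipqc_jb_j,\ \ a_ipwuqc_j,\ \ a_ipwuqc_i,\ \ a_ipswuq,\ \ b_ia_ipwuq\]
and their mirror images, in which $a$ and $c$ are exchanged and the portion in the core is reversed, with $p$ and $q$ changing roles. For the remaining pairs, continue the path in the table along $pa_ib_ic_iq$ to the vertex that labels its row.
\[
\begin{array}{c|ccccc}
 & s & w & u & v & z\in Z\\ \hline
a_i & spq & wpq & uqvwp & vquwp & zvq\\
b_i & swpq & wuqp & uwsp & vwsp & zvwp\\
c_i & swp & wsp & uwp & vwp & zvwpq
\end{array}
\]
Hence the graph is $C_6$-saturated.\qed

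\section{Proof of Theorem~\ref{bound}(b)}

It is enough to treat the following case.

\begin{thm}\label{main}
Let $G$ be a $C_6$-saturated graph on $n\ge6$ vertices in which no triangle has two vertices of degree two. Then $e(G)\ge4n/3-2$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{bound}(b)]
We prove the bound for all $n\ge1$ by induction. If $n\le5$, a $C_6$-saturated graph is complete and the bound holds. If $n\ge6$ and Theorem~\ref{main} does not apply, delete two vertices of degree two from a triangle. No path between other vertices uses them, so the rest is $C_6$-saturated. Thus there are at least $4(n-2)/3-2+3>4n/3-2$ edges.
\end{proof}

\section{Proof of Theorem~\ref{main}}

For the rest of the paper, suppose that $G$ is a counterexample to Theorem~\ref{main}. Let $Y$ be the set of neighbours of leaves, and let $H$ be $G$ with its leaves deleted. If $y$ is adjacent to the leaf $y^*$, then saturation gives a $4$-path from $y$ to every vertex other than $y$ and $y^*$. In particular, $y$ is not a leaf and is adjacent to no second leaf. Since the inner vertices of a path are never leaves, we obtain (a) and (b) below. Part (c) holds because $H$ is $C_6$-free.

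\begin{ob}\label{basic}\leavevmode
\begin{enumerate}[(a)]
\item In $H$, each $y\in Y$ is joined to every other vertex by a $4$-path, and to every other vertex of $Y$ by a $3$-path. So every edge of $H$ at $y$ lies on a $5$-cycle.
\item $H$ is $C_6$-saturated, its diameter is at most five, and $\delta(H)\ge2$.
\item If $uwv$ is a path, then every $4$-path from $u$ to $v$ contains $w$. So if such a $4$-path exists, then $uw$ or $wv$ lies on a short cycle.
\end{enumerate}
\end{ob}

From now on we work in $H$. For $A\subseteq V(H)$ put
\[\psi(A)=3e(A)-4|A|+4-|A\cap Y|.\]
The last term accounts for the deleted leaves, so that
\begin{equation}\label{total}
\psi(V(H))=3e(G)-4n+4\le-3 .
\end{equation}

\begin{defn}
A set $S\subseteq V(H)$ is \emph{closed} if it is maximal under inclusion subject to $\psi(S)\ge-2$. Its \emph{depth} is the largest distance from a vertex of $H$ to $S$. A vertex $c$ is a \emph{centre} if $N_2[c]$ lies in a closed set. It is \emph{clean} if none of its neighbours lies on a short cycle. A \emph{thread} is a $5$-path whose four inner vertices have degree two. It \emph{leaves} $S$ if its ends are in $S$ and its inner vertices are not.
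\end{defn}

Every set with $\psi\ge-2$ extends to a closed set. A closed set is nonempty, and by \eqref{total} it is not $V(H)$. We shall prove the following three results.

\begin{thm}\label{parts}
The set $V(H)$ can be partitioned into connected sets, called \emph{parts}, so that:
\begin{enumerate}[(a)]
\item $\psi(K)\ge0$ for every part $K$;
\item every closed set is a union of parts;
\item every cycle lies in one part or has at least five edges between different parts;
\item for every $y\in Y$, the set $N[y]$ lies in one part.
\end{enumerate}
\end{thm}

\begin{thm}\label{centre}\leavevmode
\begin{enumerate}[(a)]
\item A vertex of degree two that lies on no cycle of length at most five is a centre.
\item $H$ has a clean centre.
\end{enumerate}
\end{thm}

\begin{thm}\label{thread}
If $c$ is clean and $S\supseteq N_2[c]$ is closed, then $N_3[c]\cup Y\subseteq S$ and some thread leaves $S$.
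\end{thm}

\begin{proof}[Proof of Theorem~\ref{main}]
We begin with a remark on two threads $P=av_1v_2v_3v_4b$ and $P'=a'v_1'v_2'v_3'v_4'b'$.
\begin{itemize}
\item[$(*)$] If no inner vertex of $P'$ lies on $P$, then $a,b,a',b'$ are distinct, and each of $a,b$ is adjacent to each of $a',b'$.
\end{itemize}
Indeed, $a'$ and $b'$ have neighbours off $P$, so they are not inner vertices of $P$. A $5$-path from $v_2$ to $v_2'$ reaches $a$ after two steps or $b$ after three, and similarly from its other end. Hence $aa'\in E(H)$, $a=b'$ or $b=a'$. None of these holds if $a=a'$, so $a\ne a'$. Either thread may be reversed, so all four ends are distinct. Therefore $aa'\in E(H)$, and $(*)$ follows by symmetry.

By Theorems~\ref{centre}(b) and~\ref{thread}, some thread $P_1$ leaves a closed set $S_1\supseteq Y$. Let $c$ be one of the two middle vertices of $P_1$. Every cycle through an inner vertex of $P_1$ contains all of $P_1$. So $c$ is clean, and it is a centre by Theorem~\ref{centre}(a). Theorem~\ref{thread} now gives a closed set $S_2\supseteq V(P_1)\cup Y$ and a thread $P_2$ leaving $S_2$.

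Write $a_i,b_i$ for the ends of $P_i$. By $(*)$, $a_1a_2b_1b_2$ is a $4$-cycle, so it lies in a part $K$. Since $K\subseteq S_1\cap S_2$, the eight inner vertices of $P_1$ and $P_2$ lie outside $K\cup Y$. Thus
\[\psi\bigl(K\cup V(P_1)\cup V(P_2)\bigr)=\psi(K)+3\cdot10-4\cdot8\ge-2 .\]
Extend this set to a closed set $S_3$. As $N_2[c]\subseteq S_3$, some thread $P_3$ leaves $S_3$. By $(*)$, $a_1a_2a_3b_1b_2b_3$ is a $6$-cycle, a contradiction.
\end{proof}

\section{Several Lemmas}

Let $J$ be a connected graph and $\emptyset\ne S\subseteq V(J)$. For $T\subseteq V(J)\setminus S$ put
\[g(T)=3e(T)+3e(T,S)-4|T| .\]
The pair $(J,S)$ is \emph{sparse} if $g(T)\le-1$ for every nonempty $T$. For example, $(H,S)$ is sparse whenever $S$ is closed and contains $Y$, because then $g(T)=\psi(S\cup T)-\psi(S)$.

The \emph{level} $\ell(v)$ of a vertex is its distance from $S$, and $V_i$ is the set of vertices of level $i$. If $u$ and $v$ are adjacent and $\ell(u)=\ell(v)-1$, then $u$ is a \emph{parent} of $v$, and $v$ is a \emph{child} of $u$.

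\begin{lem}\label{sparse}
Let $(J,S)$ be sparse.
\begin{enumerate}[(a)]
\item A trail that starts and ends in $S$ and visits a vertex outside $S$ has length at least five. If its length is five, its inner vertices are distinct and have levels $1,2,2,1$.
\item $V_1$ is independent, every vertex of $V_1\cup V_2$ has exactly one parent, and adjacent vertices of $V_2$ have different parents.
\item Every vertex of $V_2$ has at most one neighbour in $V_2$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose the trail visits $t\ge1$ vertices outside $S$. At least $t+1$ of its edges meet them, so $3(t+1)<4t$ and $t\ge4$. This gives the bound on the length. Any failure of (b) would yield a trail violating that bound. The rest of (a) follows from $t\ge4$ and the independence of $V_1$. Finally, a $2$-path in $V_2$ together with the parents of its vertices would form a set $T$ with $|T|\le6$ and $g(T)\ge3(|T|+2)-4|T|\ge0$.
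\end{proof}

\begin{lem}\label{light}
Let $W$ be a set of vertices of degree at least two in a graph, and suppose that fewer than $4|W|/3$ edges meet $W$. Let $W^\circ=\{v: N[v]\subseteq W\}$. Then $W^\circ$ contains
\begin{enumerate}[(1)]
\item two adjacent vertices of degree two, or
\item a vertex of degree three and its three neighbours, whose degrees are $2$, $2$ and at most $3$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $d^*(v)$ be the degree of $v$ if $v\in W^\circ$, and $\infty$ otherwise. Each edge meeting $W$ distributes three units. An edge with one end in $W$ gives all three to that end. An edge inside $W$ gives $2$ to the end with smaller $d^*$ and $1$ to the other, or $3/2$ to each in case of a tie.

Some $c\in W$ receives less than $4$. Then $c\in W^\circ$, and its degree is two or three. If it is two, some edge gives $c$ less than $2$, and (1) holds. If it is three, $c$ receives $1$, $1$ and at most $3/2$, and (2) holds.
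\end{proof}

\begin{lem}\label{five}
Let $C$ be a $5$-cycle of $H$, no edge of which lies on a short cycle. If $u,v\in V(C)$ are distinct vertices of degree two, then they are nonadjacent, and one of them lies on a second $5$-cycle.
\end{lem}

\begin{proof}
If $C=auvbw$, then a $5$-path from $u$ to $b$ must start with $ua$. So there is a $4$-path from $a$ to $b$, contrary to Observation~\ref{basic}(c) for $awb$. Hence we may write $C=cuu'v'v$. A $5$-path from $u$ to $v$ cannot use both $uu'$ and $v'v$, since $u'v'$ lies on no $4$-cycle. By symmetry it has the form $ucpqv'v$, and $cpqv'v$ is a second $5$-cycle.
\end{proof}

\begin{lem}\label{short}
A closed set $S\supseteq Y$ of depth at most three contains every short cycle of $H$.
\end{lem}

\begin{proof}
The pair $(H,S)$ is sparse. Given a nonempty set $T\subseteq V(H)\setminus S$, call $v\in T$ \emph{loose} if it has no parent in $S\cup T$. Take the loose vertices in turn, and from each follow parents until reaching $S$, $T$ or a vertex added earlier. The path from $v$ contributes $j\le\ell(v)$ new edges and $j-1$ new vertices, hence $4-j$ to $g$. Sparseness of the enlarged set gives
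\begin{equation}\label{loose}
g(T)+\sum_{v\text{ loose}}\bigl(4-\ell(v)\bigr)\le-1 .
\end{equation}
Call $T$ \emph{tight} if $g(T)=-1$. An \emph{ear} of $T$ is a path of length at least two that meets $S\cup T$ exactly in its ends.

\step{Claim 1.} Let $T$ be tight, let $P$ be an ear with $k\le4$ inner vertices, and let $T'$ consist of $T$ and these vertices. Then $k\ge3$, and the levels of the ends of $P$ sum to at most three. Moreover, every edge of $H[S\cup T']$ at an inner vertex of $P$ belongs to $P$.

\medskip
The edges of $P$ alone give $g(T')\ge2-k$. So $k\ge3$, and there is no further edge. By \eqref{loose}, $T'$ has at most $k-3$ loose vertices, all of level three. Hence at least three inner vertices of $P$ are not loose. From each of them we can follow parents along $P$ to an end of $P$. An end of level $i$ is reached in this way from at most $3-i$ vertices. So the levels $i,j$ of the ends satisfy $(3-i)+(3-j)\ge3$, which proves Claim~1.

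\step{Claim 2.} If $T$ is tight, $u,v\in T$ and $\ell(u)+\ell(v)\ge5$, then every $5$-path from $u$ to $v$ lies in $S\cup T$.

\medskip
Otherwise the path contains an ear, which by Claim~1 omits at most one of its edges. The levels of the ends of this ear sum to at least four, contrary to Claim~1.

\medskip
Now let $C$ be a short cycle not contained in $S$. By Lemma~\ref{sparse}(a), $C$ is disjoint from $S$.

\step{Case 1.} $C$ does not meet $V_1$.

We have $g(V(C))\ge-|C|$. The vertices of $C$ in $V_2$ are loose, and if there are none, then all vertices of $C$ are loose. So by \eqref{loose}, $C$ has exactly one vertex $y$ in $V_2$. If $C$ is a $4$-cycle, write $C=yz_1z_2z_3$. If $C$ is a triangle $yz_1z_2$, then $z_1,z_2\notin Y$, and by the hypothesis of Theorem~\ref{main} we may assume that $z_2$ has a neighbour $z_3$ off $C$.

In both cases $T_0=\{y,z_1,z_2,z_3\}$ lies in $V_2\cup V_3$ and spans at least four edges. By \eqref{loose} it spans exactly four, and $z_3\in V_3$. Thus $z_1z_3\notin E(H)$, and $y$ and one of $z_2,z_3$ are loose. So equality holds in \eqref{loose}. The two paths in its proof therefore run all the way to $S$, and they extend $T_0$ to a tight set $T$ with no further edges. That is, $H[T]$ is $H[T_0]$ with two disjoint pendant paths attached.

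A $5$-path from $z_1$ to $z_3$ lies in $S\cup T$ by Claim~2, and it avoids $S$ because both ends have level three. It therefore lies in the four-element set $T_0$, which is impossible.

\step{Case 2.} $C$ meets $V_1$.

Put $T=V(C)$. As $g(T)\ge3-|C|$, the cycle $C$ is an induced $4$-cycle, $T$ is tight, and exactly one edge joins $T$ to $S$. By Lemma~\ref{sparse}(c) we may write $C=xyzy'$, with levels $1,2,3,2$.

A $5$-path from $y$ to $y'$ cannot lie in $S\cup T$, so it contains an ear. By Claim~1 and symmetry, the path is $yxpqry'$ with $p,q,r\notin S\cup T$. The set $T'=T\cup\{p,q,r\}$ is tight, $H[T']$ consists of $C$ and the path $xpqry'$, and only one edge joins $T'$ to $S$. Since $p\in V_2$ and $pz\notin E(H)$, Claim~2 gives a $5$-path from $p$ to $z$ in $H[T']$. But the only paths from $p$ to $z$ there are $pxyz$, $pxy'z$, $pqry'z$ and $pqry'xyz$, of lengths $3$, $3$, $4$ and $6$.
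\end{proof}

\section{Proof of Theorem~\ref{parts}}

For $F\subseteq E(H)$, let $r(F)$ be the size of a largest forest in $F$, and put $\nu(F)=3|F|-4r(F)$. The rank function $r$ is submodular, so
\begin{equation}\label{super}
\nu(F\cup D)-\nu(F)\ge\nu(D)-\nu(F\cap D).
\end{equation}
In particular, \emph{adding a cycle with $k\ge1$ new edges increases $\nu$ by at least $4-k$.}

Let $\mu(F)$ be $\nu(F)$ minus the number of vertices of $Y$ covered by $F$. Choose $F$ to maximize $\mu(F)$ and, subject to this, $|F|$. Call a vertex \emph{exposed} if it belongs to $Y$ and is not covered by $F$. By this choice, any proper enlargement of $F$ increases $\nu$ by less than the number of exposed vertices it covers. We first show that no vertex is exposed.

Suppose $y\in Y$ lies on a $4$-cycle $yamb$. By Observation~\ref{basic}, some $4$-path from $y$ to $m$ contains $a$, $b$ and one more vertex $w$. According as $a$ and $b$ are consecutive on this path or not,
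\begin{itemize}
\item[$(\dagger)$] either $ab\in E(H)$ and $\{y,a,m,b,w\}$ spans at least seven edges, or $w$ is a third common neighbour of $a$ and $b$.
\end{itemize}

\step{Claim 1.} No two exposed vertices are adjacent.

\medskip
Adjacent exposed vertices $y,y'$ lie on a $4$-cycle $yy'pq$, by Observation~\ref{basic}(a). We show that they lie in a five-element set spanning at least seven edges. Apply $(\dagger)$ at $y$ and at $y'$. If neither gives such a set, there are vertices $w,w'$ off the cycle with $w$ adjacent to $y',q$ and $w'$ adjacent to $y,p$. Then $w=w'$, since $yw'py'wq$ is not a $6$-cycle, and $\{y,y',p,q,w\}$ spans at least eight edges.

Let $D$ be the edge set spanned by these five vertices, and let $k\ge2$ of them be exposed. Then $\nu(D)\ge5$. As $F\cap D$ covers at most $5-k$ vertices, $\nu(F\cap D)$ is at most $1$ if $k=2$ and at most $0$ if $k\ge3$. By \eqref{super}, adding $D$ increases $\nu$ by at least $k$, a contradiction.

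\step{Claim 2.} No exposed vertex lies on a short cycle.

\medskip
Adding a triangle through an exposed vertex gains at least $1$ and, by Claim~1, covers only one exposed vertex. So there is no such triangle.

Suppose an exposed vertex $y$ lies on a $4$-cycle $yamb$. Then $ab\notin E(H)$, so $(\dagger)$ gives a third common neighbour $w$ of $a$ and $b$. Add the cycle $ambw$, and then the cycle $yamb$, which now has two new edges. This gains at least $2$. Since $a$ and $b$ are not exposed, both $m$ and $w$ must be. Take a $3$-path $ypqm$. Neither $p$ nor $q$ is exposed, and neither equals $a$ or $b$, because $y$ and $m$ lie on no triangle. The $5$-cycle $ypqma$ has between one and three edges not yet added, so adding it gains at least $1$ more. In total we gain at least $3$ and cover three exposed vertices, a contradiction.

\medskip
By Claim~2 and the choice of $F$, every short cycle lies in $F$. Suppose $y$ is exposed, and take a $5$-cycle $yabcd$. By Observation~\ref{basic}(a,c) and Claim~2, the edges $ab$ and $cd$ lie on short cycles, hence in $F$. Adding the $5$-cycle gains at least $1$ and covers no exposed vertex but $y$, a contradiction. Thus $F$ covers $Y$.

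It follows that every cycle not contained in $F$ has at least five edges outside $F$. Let the parts be the vertex sets of the components of $(V(H),F)$. Then $F$ consists of all edges inside parts, and (c) holds.

For (d), an edge $ya$ with $y\in Y$ lies on a $5$-cycle $yabcd$. One of $ya,ab$ lies on a short cycle, hence in $F$. By (c), the $5$-cycle lies in one part.

Finally, $\mu(F)=\sum_K\psi(K)$, where the sum is over the parts. Removing from $F$ the edges of a part $K$ replaces the term $\psi(K)$ by $0$, which proves (a). Keeping only the edges inside a nonempty set $B\subseteq K$ replaces it by at least $\psi(B)$, so $\psi(B)\le\psi(K)$. Hence if $K$ meets a closed set $S$, then
\[\psi(S\cup K)\ge\psi(S)+\psi(K)-\psi(S\cap K)\ge\psi(S),\]
and so $K\subseteq S$. This proves (b).\qed

\section{Proof of Theorem~\ref{centre}}

Let $Q$ be obtained from $H$ by contracting each part to a vertex. By Theorem~\ref{parts}(c), no parallel edges arise and $Q$ has no short cycle. So the edges of $Q$ are the edges of $H$ between different parts, and the image of a trail of $H$ is a trail of $Q$. By Theorem~\ref{parts}(a), every set $T$ of parts satisfies
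\begin{equation}\label{lift}
\psi\Bigl(\bigcup_{K\in T}K\Bigr)=\sum_{K\in T}\psi(K)+3e_Q(T)-4|T|+4\ \ge\ 3e_Q(T)-4|T|+4 .
\end{equation}
This has two consequences. First, any connected set of at most three parts lies in a closed set. Second, $(Q,S)$ is sparse for every closed set $S$, regarded as a set of parts.

\begin{proof}[Proof of (a)]
Let $\alpha$ be the given vertex, with neighbours $\alpha_1,\alpha_2$. Choose a closed set $S\supseteq N[\alpha]$, and suppose that $X=N_2[\alpha]\setminus S$ is nonempty. Levels, parents and children refer to $(Q,S)$.

By saturation, every $v\notin S$ has a \emph{return path}, that is, a $4$-path in $H-\alpha$ from $v$ to $\alpha_1$ or $\alpha_2$. A return path meets $\{\alpha_1,\alpha_2\}$ only in its last vertex, since $\alpha$ lies on no cycle of length at most five.

Let $x\in X$ be adjacent to $\alpha_i$, and let $xyy'x'\alpha_j$ be a return path. Apply Lemma~\ref{sparse}(a) to the image of the trail $\alpha_ixyy'x'\alpha_j$. It shows that $x,y,y',x'$ lie in distinct parts, of levels $1,2,2,1$. In particular $x'\in X$, and the roles of $x,y$ and $x',y'$ are symmetric.

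Now take a return path $R$ of $y$, and follow its image until it first reaches $S$. As $Q$ has no short cycle, this is a path. By Lemma~\ref{sparse}(b,c), its sequence of levels is
\[2,1,0\qquad\text{or}\qquad2,2,1,0\qquad\text{or}\qquad2,3,2,1,0 .\]
In the first two cases the same lemma determines its edges: they are those of $yx\alpha_i$ or of $yy'x'\alpha_j$. Then $R$ begins with one of these paths and meets $\{\alpha_1,\alpha_2\}$ too early. So the third case holds, and the fourth vertex of $R$ lies in $X$.

Let $T_1$ be the set of parts meeting $X$, and $U$ the set of their children. Let $T_3$ be the set of parts with at least two parents in $U$, and $T_2$ the set of members of $U$ with a child in $T_3$. We have shown that the parts containing $y$ and $y'$ belong to $T_2$. So every member of $T_1$ has a child incident with an edge inside $T_2$, and $2e_Q(T_2)\ge|T_1|$. Also, $m=e_Q(T_2,T_3)$ satisfies $m\ge|T_2|$ and $m\ge2|T_3|$. Counting in addition the edge from each member of $T_1\cup T_2$ to its parent, we get
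\[g(T_1\cup T_2\cup T_3)\ge\bigl(3e_Q(T_2)-|T_1|\bigr)+\bigl(m-|T_2|\bigr)+\bigl(2m-4|T_3|\bigr)\ge0 .\]
This contradicts the sparseness of $(Q,S)$.
\end{proof}

\begin{proof}[Proof of (b)]
We use one argument twice, first in $Q$ and then in $H$.

\step{Claim 1.} (i) If every part of degree at most two in $Q$ is a single vertex, then $H$ has a centre.

(ii) If some closed set $S$ contains $Y$ and all short cycles, then $H$ has a clean centre.

\medskip
In (i) put $J=Q$ and $W=V(Q)$. In (ii) put $J=H$ and $W=V(H)\setminus S$. All vertices of $W$ have degree at least two in $J$. Fewer than $4|W|/3$ edges of $J$ meet $W$, by \eqref{total} and \eqref{lift} in (i) and by sparseness in (ii). So Lemma~\ref{light} applies. Note that in (ii) every vertex of $W^\circ$ is clean.

Let $u\in W^\circ$ have degree two in $J$. Then $u$ is a vertex of degree two in $H$ and lies on no short cycle. Moreover, every $5$-cycle of $H$ through $u$ is a $5$-cycle of $J$, and none of its edges lies on a short cycle of $H$. In (i) this follows from Theorem~\ref{parts}(c). In (ii) it holds because each edge of the cycle meets $W$, by Lemma~\ref{sparse}(a).

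If some such $u$ lies on no $5$-cycle of $H$, then it is the required centre, by (a). So assume that each lies on one. Lemma~\ref{five} then excludes outcome (1) of Lemma~\ref{light}. Let $c$ be the vertex of degree three in outcome (2), and let $u,v$ be neighbours of $c$ of degree two. Every cycle of $J$ through $u$ or $v$ contains $c$. Hence two different $5$-cycles of $J$ contain $c$: if the cycles chosen for $u$ and $v$ coincide, Lemma~\ref{five} supplies another.

Both cycles lie in the ball $B$ of radius two about $c$ in $J$. We have $B\subseteq W$, $|B|\le8$ and $e_J(B)\ge|B|+1$, so
\[3e_J(B)-4|B|+4\ge7-|B|\ge-1 .\]
In (i), \eqref{lift} shows that every vertex of the part $c$ is a centre. In (ii), $B=N_2[c]$ avoids $Y$, so $\psi(B)\ge-1$ and $c$ is a clean centre. This proves Claim~1.

\step{Claim 2.} Some closed set contains $Y$ and has depth at most three.

\medskip
Suppose first that $Y\ne\emptyset$. Any two vertices of $Y$ are joined by a $3$-path, so by Theorem~\ref{parts}(d) the parts meeting $Y$ are pairwise adjacent in $Q$. There are thus at most two of them, and they lie in a closed set. This set contains $N[y]$ for each $y\in Y$, so its depth is at most three by Observation~\ref{basic}(a).

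Suppose now that $Y=\emptyset$. Since $H$ has diameter at most five, it suffices to find a centre. By Claim~1(i) we may assume that some part $K$ with $|K|\ge2$ has degree at most two in $Q$. As $\psi(K)\ge0$, we have $|K|\ge3$, so $N[v]\subseteq K$ for some $v$. The part $K$ and its neighbours in $Q$ cover $N_2[v]$ and lie in a closed set. So $v$ is a centre, which proves Claim~2.

\medskip
By Lemma~\ref{short}, the set given by Claim~2 contains every short cycle. Claim~1(ii) completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{thread}}

Suppose there is a path $cwbx$ with $x\notin S$. Take a $5$-path $cw'b'pqx$. Since $w$ lies on no short cycle, Observation~\ref{basic}(c) gives $q\ne b$. So $b'pqxb$ is a trail of length four with both ends in $S$. Its image contradicts Lemma~\ref{sparse}(a) for $(Q,S)$. Hence $N_3[c]\subseteq S$, and $S$ has depth at most two. For each $y\in Y$, the set $N[y]$ meets $N_3[c]$ by Observation~\ref{basic}(a). So $Y\subseteq S$, by Theorem~\ref{parts}(b,d).

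Now $(H,S)$ is sparse, and $S$ contains every short cycle by Lemma~\ref{short}. Take levels in $(H,S)$. By Lemma~\ref{sparse} and $\delta(H)\ge2$, every $y\in V_2$ has exactly two neighbours: its parent $x$ and a vertex $y'\in V_2$. Let $x'\ne x$ be the parent of $y'$, and let $a,a'\in S$ be the parents of $x,x'$. Then $a\ne a'$, since otherwise the $5$-cycle $axyy'x'$ would contradict Lemma~\ref{five}.

Suppose some $x\in V_1$ has two children $y_1,y_2$, and define $y_i',x_i'$ as above. The vertices $y_1,y_2$ are nonadjacent, so they are joined by a $5$-path. This path starts with $y_1x$ or $y_1y_1'x_1'$, and similarly from its other end. It cannot be $y_1y_1'x_1'x_2'y_2'y_2$, because $V_1$ is independent. By symmetry it is $y_1xsx_2'y_2'y_2$ for some vertex $s$. By Lemma~\ref{sparse}(b), $s$ lies in neither $V_1$ nor $V_2$. So $x$ and $x_2'$ have the same parent, contrary to the previous paragraph.

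Thus every vertex of $V_1$ has degree two. Since $S\ne V(H)$, there is a vertex $x\in V_1$, and it has a child $y$. The path $axyy'x'a'$ is a thread that leaves $S$.\qed

\end{document}
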